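\documentclass{article}
\usepackage[left=1.4in,right=1.4in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\TT{\mathbb{T}}
\newcommand{\mub}{\bar\mu}
\newcommand{\db}{\bar\partial}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

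\title{Integrability is not a homotopy invariant\\ of the de Rham multicomplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the homotopy type of the de Rham algebra of a compact almost complex manifold, as a commutative algebra in $4$-multicomplexes, does not determine whether the structure is integrable. In every real dimension $2n\ge 8$ we construct a simply connected compact complex manifold with arbitrarily small non-integrable deformations of the same homotopy type, and a nowhere integrable structure whose de Rham algebra has the homotopy type of that of a projective manifold. In particular, the theorem of Coelho, Placini, and Stelzig that finite-dimensional Dolbeault cohomology forces integrability in dimension four fails in all these dimensions. In contrast, the homotopy types of the algebras of germs always detect integrability.
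\end{abstract}

\section{Introduction}

An almost complex structure $J$ on a manifold $M$ splits the exterior derivative into four bihomogeneous derivations, $d=\mub+\db+\partial+\mu$. The complex de Rham algebra $\Omega(M,J)$ thereby becomes a commutative algebra in $4$-multicomplexes. By the Newlander--Nirenberg theorem \cite{NN}, $J$ comes from a complex structure exactly when $\mub=0$. Cirici and Wilson \cite{CW} extended Dolbeault cohomology to arbitrary $J$ by the formula
\[
H_{\Dol}(M,J)=H\bigl(H(\Omega(M,J),\mub),\db\bigr),
\]
and showed that it is the first page of a Fr\"olicher spectral sequence converging to de Rham cohomology.

A homotopy theory has since been built around this invariant. Stelzig developed pluripotential homotopy theory for the de Rham algebras of complex manifolds \cite{St}. Cirici, Livernet, and Whitehouse constructed model structures $(4\text{-}\mathrm{mC})_{r,s}$ on $4$-multicomplexes as a basis for studying homotopy types of almost complex manifolds \cite{CLW}. For $r=s=1$, the weak equivalences are the maps that induce isomorphisms on Dolbeault cohomology and on its conjugate. Hu proved that this model category is Quillen equivalent to that of bicomplexes \cite{Hu}, so complex and almost complex manifolds define objects of a single homotopy category. One motivation, recalled in \cite{Hu}, is Sullivan's question whether rational homotopy theory obstructs integrability \cite{OWR}.

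The basic question about this comparison is whether it separates the two geometries. \emph{If the de Rham algebra of a compact almost complex manifold is weakly equivalent to that of a compact complex manifold, must the structure be integrable?} Coelho, Placini, and Stelzig proved that in real dimension four the answer is yes, for a strong reason: a compact almost complex $4$-manifold is integrable if and only if its Dolbeault cohomology is finite-dimensional \cite{CPS}. They also showed that the Dolbeault cohomology of a $6$-manifold is infinite-dimensional as soon as the Nijenhuis tensor has maximal rank at one point. To our knowledge, no compact non-integrable structure with finite-dimensional Dolbeault cohomology was known in any dimension. We answer the question negatively in every real dimension at least eight.

In the statements below, two algebras are \emph{weakly equivalent} if they are joined by a zigzag of algebra maps that are weak equivalences in $(4\text{-}\mathrm{mC})_{1,1}$. For \emph{real} algebras, the maps must also commute with complex conjugation. A structure is \emph{nowhere integrable} if its Nijenhuis tensor has no zeros.

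\begin{theorem}\label{main}
Let $n\ge 4$.
\begin{enumerate}[(1)]
\item There are a simply connected closed $2n$-manifold $X$, a smooth family $(J_t)_{t\in\RR}$ of almost complex structures on $X$, and an algebra $C$ of forms on $X$ with the following properties. The structure $J_t$ is integrable exactly when $t=0$, and for every $t$ the inclusions
\[
\Omega(X,J_0)\longleftarrow C\longrightarrow\Omega(X,J_t)
\]
are weak equivalences of real algebras.
\item There is a compact, nowhere integrable almost complex $2n$-manifold whose de Rham algebra is weakly equivalent to that of a projective manifold of complex dimension $n$.
\item If $n\ge5$, there is a compact, non-integrable almost complex $2n$-manifold whose de Rham algebra is weakly equivalent, as a real algebra, to that of a projective manifold of complex dimension $n$.
\end{enumerate}
\end{theorem}

The zigzag in (1) induces the identity on de Rham cohomology, so it also preserves the integral lattice and the Chern classes. Hence no homotopy invariant of the de Rham algebra characterizes integrability, even when it is combined with these data. This applies to the Dolbeault cohomology ring, to the Fr\"olicher spectral sequence, and to the bicomplex that Hu's equivalence assigns to $\Omega(X,J_t)$. In the examples of (2), the Fr\"olicher spectral sequence degenerates at its first page, and the Hodge decomposition and the hard Lefschetz theorem hold.

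Finite-dimensionality is also compatible with the strongest form of non-integrability. Following \cite{CPS}, we call $J$ \emph{maximally non-integrable} if $\mub:\Lambda^{1,0}\to\Lambda^{0,2}$ has maximal rank at every point.

\begin{theorem}\label{spheres}
For every $k\ge3$, the manifold $(S^3)^{2k}$ carries a nowhere integrable almost complex structure with finite-dimensional Dolbeault cohomology. For all sufficiently large $k$, the structure can be chosen maximally non-integrable.
\end{theorem}

These phenomena are necessarily global. In Theorem~\ref{local} we show that an almost complex structure is integrable if and only if it satisfies the Dolbeault--Grothendieck lemma.

The idea behind Theorem~\ref{main} is the following. We use a compact complex threefold $F$ with a one-parameter deformation, and let the parameter depend smoothly, but not holomorphically, on a point of another complex manifold. The resulting structure is not integrable. Nevertheless, two vector fields of type $(0,1)$ along $F$ contract its de Rham algebra onto a subalgebra that does not depend on the parameter. The first contraction exists because of a Diophantine property of an algebraic unit, and the second because certain flat line bundles on an elliptic curve have no cohomology.

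Several ingredients come from earlier work. The threefold $F$ is a solvmanifold of the kind studied by Nakamura \cite{Na}. Its own Dolbeault cohomology is covered by results of Kasuya \cite{K1,K2}, and Angella and Kasuya treated integrable deformations of such manifolds \cite{AK}. The link between Diophantine conditions and vector fields on tori goes back to Greenfield and Wallach \cite{GW}. Related estimates were applied to Oeljeklaus--Toma manifolds by Otiman and Toma \cite{OT}, and to CR structures on compact Lie groups by Jacobowitz, Jahnke, Novelli, and Wehler \cite{JJNW}. To kill the fundamental group we use a surgery of the type introduced by Tsuji \cite{Ts}.

Section~2 fixes conventions and gives a criterion for an inclusion to be a weak equivalence. Section~3 constructs the deformations and their contractions. Section~4 builds the compact examples and proves Theorem~\ref{main}. Section~5 proves Theorem~\ref{spheres}, and Section~6 establishes the local characterization of integrability.

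\section{Weak equivalences}

All forms and vector fields are smooth and complex-valued. We use the bidegrees of complex geometry throughout.

\begin{definition}[{cf. \cite{CLW,CW}}]
An \emph{algebra} is a bigraded, graded-commutative $\CC$-algebra $A$, nonzero in finitely many bidegrees, with a square-zero derivation $d=\mub+\db+\partial+\mu$ whose components have bidegrees
\[
|\mub|=(-1,2),\quad|\db|=(0,1),\quad|\partial|=(1,0),\quad|\mu|=(2,-1).
\]
It is \emph{real} if it carries an antilinear multiplicative involution that commutes with $d$ and exchanges $A^{p,q}$ and $A^{q,p}$. Morphisms and subalgebras respect the bigrading and $d$. We put
\[
H_{\mub}(A)=H(A,\mub),\qquad H_{\Dol}(A)=H(H_{\mub}(A),\db).
\]
A morphism is a \emph{weak equivalence} if it induces isomorphisms on $H_{\Dol}$ and on $H(H(-,\mu),\partial)$.
\end{definition}

\begin{remark}
The regrading $(p,q)\mapsto(-2p-q,-p)$ and a change of signs turn $A$ into a $4$-multicomplex in the sense of \cite{CLW,Hu}. The two cohomologies above are then the pages ${}'E_2$ and ${}''E_2$ of its two spectral sequences. Our weak equivalences are therefore those of $(4\text{-}\mathrm{mC})_{1,1}$, and they remain weak equivalences in $(4\text{-}\mathrm{mC})_{r,s}$ for all $r,s\ge1$.
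\end{remark}

Consider the ideals $I^pA=\bigoplus_{p'\ge p}A^{p',*}$. We call a linear operator on $A$ \emph{filtered} if it preserves all of them. The differential $d$ is filtered only when $\mub=0$. For $A=\Omega(M,J)$, the ideal $I^p$ is locally the $p$-th power of the ideal generated by the $(1,0)$-forms.

\begin{lemma}\label{criterion}
Let $C$ be a real subalgebra of a real algebra $A$. Let $h$ be a filtered operator on $A$ of total degree $-1$ with $hC\subset C$. If $\Phi=1-dh-hd$ is filtered and $\Phi A\subset C$, then the inclusion $C\to A$ is a weak equivalence.
\end{lemma}
\begin{proof}
Write $h=\sum_{j\ge0}h_j$ and $\Phi=\sum_{j\ge0}\Phi_j$, where $|h_j|=(j,-1-j)$ and $|\Phi_j|=(j,-j)$. Since $C$ is bigraded, $h_jC\subset C$ and $\Phi_jA\subset C$. The two lowest components of the identity $d\Phi=\Phi d$ are
\[
\mub\Phi_0=\Phi_0\mub,\qquad \db\Phi_0-\Phi_0\db=\Phi_1\mub-\mub\Phi_1.
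\]
So $\Phi_0$ induces a chain map $(H_{\mub}(A),\db)\to(H_{\mub}(C),\db)$. The two lowest components of $dh+hd=1-\Phi$ are
\[
\mub h_0+h_0\mub=0,\qquad \db h_0+h_0\db+\mub h_1+h_1\mub=1-\Phi_0.
\]
Hence $h_0$ acts on both $H_{\mub}(A)$ and $H_{\mub}(C)$, and on both it is a $\db$-homotopy between the identity and $\Phi_0$. Thus $\Phi_0$ induces an inverse of $H_{\Dol}(C)\to H_{\Dol}(A)$. Conjugation gives the statement for $H(H(-,\mu),\partial)$.
\end{proof}

Our homotopies come from Cartan's formula $\Lie_Z=d\iota_Z+\iota_Zd$.

\begin{lemma}\label{cartan}
Let $Z$ be a vector field of type $(0,1)$ on $(M,J)$, and let $A\subset\Omega(M,J)$ be a subalgebra stable under $\iota_Z$. Suppose that $A=\ker(\Lie_Z|_A)\oplus\Lie_ZA$. Let $P$ be the projection onto the first summand, and let $G$ be zero on the first summand and inverse to $\Lie_Z$ on the second. If $G$ is filtered, then $h=\iota_ZG$ is filtered, and
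\[
hP=0,\qquad dh+hd=1-P.
\]
The operators $h$ and $P$ do not change when $Z$ is multiplied by a nonzero constant.
\end{lemma}
\begin{proof}
The direct sum decomposition shows that $\Lie_Z$ is bijective on its image, so $G$ is defined. Since $d$ commutes with $\Lie_Z$, it commutes with $G$. Therefore $dh+hd=\Lie_ZG=1-P$. The operator $\iota_Z$ has bidegree $(0,-1)$, so $h$ is filtered. Replacing $Z$ by $cZ$ multiplies $\iota_Z$ by $c$ and $G$ by $c^{-1}$.
\end{proof}

\begin{definition}
Let $\TT=V/\Gamma$ be a compact real torus. A vector $Z\in V\otimes_\RR\CC$ is \emph{Diophantine} if there are constants $c,m>0$ such that $|\xi(Z)|\ge c\|\xi\|^{-m}$ for all nonzero $\xi\in\Hom(\Gamma,\ZZ)$.
\end{definition}

\begin{corollary}\label{averaging}
Let $\TT$ act smoothly on $M$ preserving $J$. Suppose that a Diophantine vector $Z$ generates a vector field of type $(0,1)$. Then Lemma~\ref{cartan} applies to $A=\Omega(M,J)$, and $P$ is the average over $\TT$. In particular, the inclusion $\Omega(M,J)^{\TT}\to\Omega(M,J)$ is a weak equivalence.
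\end{corollary}
\begin{proof}
Every form has a Fourier expansion $a=\sum_\xi a_\xi$, where $\TT$ acts on $a_\xi$ by the character $e^{2\pi i\xi}$. The terms decrease faster than any power of $\|\xi\|$, with all derivatives, uniformly on compact sets. Since $\Lie_Za_\xi=2\pi i\,\xi(Z)a_\xi$, the Diophantine condition gives the required decomposition, with
\[
Pa=a_0,\qquad Ga=\sum_{\xi\ne0}\frac{a_\xi}{2\pi i\,\xi(Z)}.
\]
Both operators preserve bidegrees, because $\TT$ does. The last assertion follows from Lemma~\ref{criterion}.
\end{proof}

\section{Non-integrable deformations}

Let $\Gamma=\ZZ[i]^2$ and $\TT=\CC^2/\Gamma$. Fix a matrix $g\in SL_2(\ZZ[i])$ whose trace is not real. Its eigenvalues $u$ and $u^{-1}$ then satisfy
\begin{equation}\label{eigenvalue}
u\notin\RR,\qquad |u|\ne1.
\end{equation}
Choose complex linear coordinates $\zeta_1,\zeta_2$ on $\CC^2$ with $g^*\zeta_1=u\zeta_1$ and $g^*\zeta_2=u^{-1}\zeta_2$.

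\begin{definition}
Let $\gamma$ act on $\CC^*\times\TT$ by $\gamma(w,x)=(u^2w,gx)$. We put
\[
F=(\CC^*\times\TT)/\langle\gamma\rangle,
\]
and give $F$ the complex structure with local holomorphic coordinates $(w,\zeta_1,\bar\zeta_2)$.
\end{definition}

Note the conjugation of the last coordinate. The threefold $F$ is a torus bundle over the elliptic curve $E=\CC^*/u^{2\ZZ}$. The closed forms
\[
\alpha=dw/w,\qquad\omega=d\zeta_1\wedge d\zeta_2
\]
descend to $F$ and have types $(1,0)$ and $(1,1)$. Together with their conjugates, they generate a real subalgebra with zero differential,
\[
\cB=\Lambda(\alpha,\bar\alpha)\otimes\CC[\omega,\bar\omega]/(\omega^2,\bar\omega^2)\subset\Omega(F).
\]

\begin{definition}\label{deformation}
Let $U$ be a complex manifold and let $f:U\to\CC$ be a smooth function. We denote by $J_f$ the almost complex structure on $\CC^*\times\TT\times U$ whose $(1,0)$-forms are spanned by those of $U$ together with
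\[
\alpha,\qquad\theta=d\zeta_1+fw\,d\zeta_2,\qquad d\bar\zeta_2.
\]
\end{definition}

The forms $\theta,d\zeta_2,\bar\theta,d\bar\zeta_2$ are independent for every value of $f$, so this is an almost complex structure. Since $\gamma^*\theta=u\theta$, it descends to $F\times U$. The structure $J_0$ is the product complex structure.

\begin{lemma}\label{nijenhuis}
The Nijenhuis tensor of $J_f$ vanishes exactly over the zeros of $\db f$. For every $f$, the algebra $\cB\otimes\Omega(U)$ is a real subalgebra of $\Omega(F\times U,J_f)$, and its bigrading does not depend on $f$.
\end{lemma}
\begin{proof}
The operator $\mub$ kills $\alpha$, $d\bar\zeta_2$, and the $(1,0)$-forms of $U$. We have $d\theta=w\,df\wedge d\zeta_2+f\,dw\wedge d\zeta_2$, and $d\zeta_2$ has type $(0,1)$. Hence
\[
\mub\theta=w\,\db f\wedge d\zeta_2,
\]
which proves the first assertion. For the second, the projection to $E\times U$ preserves types, and $\omega=\theta\wedge d\zeta_2$ has type $(1,1)$ for every $f$.
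\end{proof}

The vector fields
\[
Z_1=\frac{\partial}{\partial\bar\zeta_1},\qquad Z_2=\bar w\frac{\partial}{\partial\bar w}
\]
are annihilated by the forms in Definition~\ref{deformation}. So they have type $(0,1)$ for every $f$. The next two lemmas allow us to invert them.

\begin{lemma}\label{diophantine}
The vector $Z_1$ is Diophantine for $\TT$.
\end{lemma}
\begin{proof}
A nonzero $\xi\in\Hom(\Gamma,\ZZ)$ is the real part of the complex linear form $\lambda(x)=\xi(x)-i\xi(ix)$, whose coefficients in the standard basis lie in $\ZZ[i]$. Write $\lambda=a\zeta_1+b\zeta_2$. Then $\xi(Z_1)=\bar a/2$, and
\[
\lambda\wedge g^*\lambda=ab\,(u^{-1}-u)\,\zeta_1\wedge\zeta_2.
\]
The left side is a Gaussian integer times the determinant form. If it were zero, $g$ would have an eigenvalue in $\QQ(i)$. Both $u$ and $u^{-1}$ are algebraic integers, so $u$ would be a unit of $\ZZ[i]$, contrary to \eqref{eigenvalue}. Hence $|ab|$ is bounded below by a positive constant independent of $\xi$. Since $|b|$ is at most a constant times $\|\xi\|$, we obtain $|\xi(Z_1)|\ge c\|\xi\|^{-1}$.
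\end{proof}

For $c\in\CC^*$, let $\mathcal F_c$ be the space of smooth families $\varphi(w)\in\Omega(U)$, $w\in\CC^*$, such that $\varphi(u^2w)=c\,\varphi(w)$.

\begin{lemma}\label{elliptic}
If $c\notin u^{2\ZZ}$, then $Z_2$ is bijective on $\mathcal F_c$. On $\mathcal F_1$, it vanishes on the constant families and is bijective on the families of mean zero over $E$. In both cases the inverse preserves the bigrading of $\Omega(U)$ and commutes with restriction to open subsets of $U$.
\end{lemma}
\begin{proof}
Consider the functions $w^k|w|^{2\nu}$ with $k\in\ZZ$, $\nu\in\CC$, and $u^{2k}|u|^{4\nu}=c$. They are the products of any one of them with the characters of the compact group $E$. So every element of $\mathcal F_c$ has a Fourier expansion in these functions, with rapidly decreasing coefficients in $\Omega(U)$. The operator $Z_2$ multiplies $w^k|w|^{2\nu}$ by $\nu$. The exponents that occur are
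\[
\nu=\frac{\log c-2k\log u+2\pi il}{4\log|u|},\qquad (k,l)\in\ZZ^2.
\]
Since $|u|\neq1$, they form a translate of a lattice in $\CC$, so the nonzero ones are bounded away from zero. The exponent $\nu=0$ occurs exactly when $c=u^{2k}$. Dividing the Fourier coefficients by $\nu$ gives the required inverses.
\end{proof}

\begin{proposition}\label{contraction}
For every smooth $f:U\to\CC$, there are filtered operators $h$ and $P$ on $\Omega(F\times U,J_f)$ such that $P$ is a projection onto $\cB\otimes\Omega(U)$ and
\[
hP=0,\qquad dh+hd=1-P.
\]
They commute with restriction to $F\times U'$ for open sets $U'\subset U$. In particular, the inclusion
\[
\cB\otimes\Omega(U)\longrightarrow\Omega(F\times U,J_f)
\]
is a weak equivalence of real algebras.
\end{proposition}
\begin{proof}
We first contract along $Z_1$. Translations by $\TT$ preserve $J_f$ on $\CC^*\times\TT\times U$. By Lemma~\ref{diophantine} and Corollary~\ref{averaging}, we obtain filtered operators $h_1$ and $P_1$ on this covering space, where $P_1$ is the average over $\TT$. The map $\gamma$ multiplies $Z_1$ by a constant. By the last assertion of Lemma~\ref{cartan}, $h_1$ and $P_1$ commute with $\gamma^*$, so they act on $\Omega(F\times U,J_f)$. Let $A$ be the image of $P_1$ in this algebra. It is a subalgebra, and it is stable under $\iota_{Z_2}$ because $Z_2$ is invariant under $\TT$ and $\gamma$.

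We next contract $A$ along $Z_2$. Every element of $A$ is uniquely a sum $\sum_m m\wedge\varphi_m$, where $\varphi_m(w)\in\Omega(U)$ and $m$ runs over the monomials in
\begin{equation}\label{coframe}
\alpha,\quad\theta,\quad d\bar\zeta_2,\qquad\bar\alpha,\quad d\bar\zeta_1,\quad d\zeta_2.
\end{equation}
Let $p(m)$ be the number of factors of $m$ among the first three forms. These three forms and the $(1,0)$-forms of $U$ generate $I^1$. So the sum lies in $I^p$ if and only if every $\varphi_m$ takes values in $I^{p-p(m)}\Omega(U)$. The coefficient $fw$ of $\theta$ is holomorphic in $w$, so $\Lie_{Z_2}$ kills all six forms in \eqref{coframe}. Therefore
\[
\Lie_{Z_2}(m\wedge\varphi_m)=m\wedge Z_2\varphi_m.
\]

The map $\gamma^*$ multiplies $\theta,d\zeta_2,d\bar\zeta_1,d\bar\zeta_2$ by $u,u^{-1},\bar u,\bar u^{-1}$, respectively. Thus $\gamma^*m=u^a\bar u^b\,m$ with $a,b\in\{-1,0,1\}$, and invariance under $\gamma$ means that $\varphi_m\in\mathcal F_c$ for $c=u^{-a}\bar u^{-b}$. We claim that
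\begin{equation}\label{resonance}
u^a\bar u^b\in u^{2\ZZ}\quad\text{only if}\quad a=b=0.
\end{equation}
Indeed, if $u^a\bar u^b=u^{2k}$, then taking absolute values gives $a+b=2k$, and hence $(\bar u/u)^b=1$. Since $u$ is not real and $|b|\le1$, we get $b=0$. Then $a$ is even, so $a=0$.

A monomial has $a=b=0$ exactly when it contains both or neither of $\theta,d\zeta_2$, and both or neither of $d\bar\zeta_1,d\bar\zeta_2$. Since $\theta\wedge d\zeta_2=\omega$ and $d\bar\zeta_1\wedge d\bar\zeta_2=\bar\omega$, these monomials form a basis of $\cB$. Lemma~\ref{elliptic} and \eqref{resonance} now give
\[
\ker(\Lie_{Z_2}|_A)=\cB\otimes\Omega(U),\qquad A=\bigl(\cB\otimes\Omega(U)\bigr)\oplus\Lie_{Z_2}A.
\]
The associated projection and partial inverse act on each $\varphi_m$ separately and preserve its bidegree, so they are filtered. Lemma~\ref{cartan} provides filtered operators $h_2$ and $P_2$ on $A$.

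Finally, put $h=h_1+h_2P_1$ and $P=P_2P_1$. Then $hP=0$, and
\[
dh+hd=(1-P_1)+(1-P_2)P_1=1-P.
\]
All these operators are built from contractions with vector fields and from Fourier expansions along the fibers over $U$, so they commute with restriction. The last assertion follows from Lemma~\ref{criterion}.
\end{proof}

Since the contraction is local over $U$, the deformation can be inserted into other complex manifolds.

\begin{proposition}\label{insertion}
Let $X$ be a complex manifold containing $(F\times U,J_0)$ as an open subset, and let $K\subset U$ be compact. For $f$ supported in $K$, extend $J_f$ to $X$ by the given complex structure. There is a real algebra $C$ of forms on $X$, independent of $f$, such that the inclusion $C\to\Omega(X,J_f)$ is a weak equivalence of real algebras for every such $f$.
\end{proposition}
\begin{proof}
Let $C$ consist of the forms on $X$ whose restriction to $F\times U'$ lies in $\cB\otimes\Omega(U')$ for some open neighborhood $U'$ of $K$. It is closed under sums, products, conjugation, and $d$. The $(p,q)$-components of such a form for $J_f$ and for $J_0$ agree on $F\times U'$ by Lemma~\ref{nijenhuis}. They also agree outside $F\times K$, where $J_f=J_0$. So $C$ is a real subalgebra of $\Omega(X,J_f)$, with a bigrading independent of $f$.

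Choose a compactly supported function $\rho$ on $U$ that equals $1$ near $K$. Let $h$ and $P$ be as in Proposition~\ref{contraction}. For a form $a$ on $X$, put $\tilde ha=\rho\,h(a|_{F\times U})$, extended by zero. The operator $\tilde h$ is filtered. If $a\in C$, then $\tilde ha$ vanishes near $F\times K$, because $h$ commutes with restriction and $hP=0$. Thus $\tilde hC\subset C$. Moreover,
\[
(1-d\tilde h-\tilde hd)\,a=(1-\rho)\,a+\rho\,Pa-d\rho\wedge ha.
\]
This operator is filtered, and near $F\times K$ its value is $Pa$. So its image lies in $C$, and Lemma~\ref{criterion} applies.
\end{proof}

\section{Compact examples}

It remains to find suitable compact complex manifolds that contain $F\times U$. The following surgery replaces an elliptic curve by a Hopf manifold. The idea is due to Tsuji \cite{Ts}; we prove the version that we need.

\begin{lemma}\label{surgery}
Let $X$ be a compact connected complex manifold of dimension $n\ge3$, and let $\Sigma\subset X$ be an elliptic curve. Suppose that a neighborhood of $\Sigma$ is biholomorphic to a neighborhood of the zero section in a direct sum of line bundles of degree zero on $\Sigma$. Let $\ell\in\pi_1(\Sigma)$ be primitive. Then $X\setminus\Sigma$ is an open subset of a compact connected complex manifold $X'$ with
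\[
\pi_1(X')\cong\pi_1(X)/\langle\!\langle\ell\rangle\!\rangle.
\]
\end{lemma}
\begin{proof}
Write $\Sigma=\CC^*/q^\ZZ$ with $|q|<1$, so that the unit circle represents $\ell$. Every line bundle of degree zero on $\Sigma$ is the quotient of $\CC^*\times\CC$ by a map $(v,z)\mapsto(qv,\lambda z)$. Replacing $z$ by $v^kz$ replaces $\lambda$ by $q^k\lambda$. So the given direct sum is the quotient of $\CC^*\times\CC^{n-1}$ by a map
\[
\kappa(v,z)=(qv,\lambda_1z_1,\dots,\lambda_{n-1}z_{n-1}),\qquad|\lambda_j|=|q|^{-a_j},\quad a_j>0.
\]
The function $r(v,z)=\max_j|v|^{a_j}|z_j|$ is continuous on $\CC\times\CC^{n-1}$ and invariant under $\kappa$. For small $\varepsilon>0$, put
\[
N=\{v\ne0,\ r\le\varepsilon\}/\langle\kappa\rangle,\qquad N'=\{z\ne0,\ r\le\varepsilon\}/\langle\kappa\rangle.
\]
We identify $N$ with a compact neighborhood of $\Sigma$ in $X$. Since all $|\lambda_j|>1$, the group $\langle\kappa\rangle$ acts freely and properly on $\{z\ne0\}$. Every orbit there meets the set $1\le\max|z_j|\le\max|\lambda_j|$, on which the inequality $r\le\varepsilon$ bounds $v$. Hence $N'$ is compact.

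Let $D\subset N'$ be the connected smooth divisor $\{v=0\}$. Then $N\setminus\Sigma=N'\setminus D$. Replacing $N$ by $N'$ gives a compact complex manifold $X'$ with $X'\setminus D=X\setminus\Sigma$. Removing $\Sigma$ does not change the fundamental group, because its real codimension is at least four. Adding $D$ kills the normal closure of a meridian of $D$. This meridian is a circle in the coordinate $v$, which is freely homotopic to $\ell$ in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We construct $F$ from
\[
g=\begin{pmatrix}0&-1\\1&2+i\end{pmatrix}.
\]
The zero section identifies $E$ with a curve in $F$, and $\pi_1(F)=\Gamma\rtimes\pi_1(E)$. One generator of $\pi_1(E)$ acts on $\Gamma$ by $g$, and the other acts trivially. The quotient of $\pi_1(F)$ by the normal closure of $\pi_1(E)$ is therefore $\Gamma/(g-1)\Gamma$. This group is trivial, since $\det(g-1)=2-\tr g=-i$ is a unit of $\ZZ[i]$.

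The map $(\CC^*\times\CC^2)/\langle\gamma\rangle\to F$ is a local biholomorphism and is injective on the compact zero section. So it is an open embedding near that section. Its source is a sum of two flat line bundles on $E$. Consequently, each curve $E\times\{y\}$ in $F\times\PP^{n-3}$ satisfies the hypothesis of Lemma~\ref{surgery}.

Choose distinct points $y_1,y_2\in\PP^{n-3}$ and a basis $\ell_1,\ell_2$ of $\pi_1(E)$. Apply Lemma~\ref{surgery} to $E\times\{y_1\}$ with the class $\ell_1$, and then to $E\times\{y_2\}$ with the class $\ell_2$. The result is a simply connected compact complex $n$-fold $X$. It contains $F\times U$, where $U\subset\PP^{n-3}$ is a ball that avoids $y_1$ and $y_2$.

Let $f$ be a nonzero compactly supported function on $U$, and put $J_t=J_{tf}$. Since $f$ is not holomorphic, Lemma~\ref{nijenhuis} shows that $J_t$ is integrable only for $t=0$. Proposition~\ref{insertion} provides the algebra $C$.
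\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $Y=(\CC/\ZZ[i])^{n-3}$ and $f(z)=\exp(2\pi i\operatorname{Re}z_1)$. The form $\db f$ has no zeros, so $(F\times Y,J_f)$ is nowhere integrable. Let $x_1,x_2$ be the Fubini--Study forms of the two factors of $\PP^1\times\PP^1$. Sending $\alpha,\bar\alpha,\omega,\bar\omega$ to $\alpha,\bar\alpha,x_1,x_2$ defines the second map in the diagram of algebras
\[
\Omega(F\times Y,J_f)\longleftarrow\cB\otimes\Omega(Y)\longrightarrow\Omega(E\times\PP^1\times\PP^1\times Y).
\]
The first map is a weak equivalence by Proposition~\ref{contraction}. The second is one by the K\"unneth formula for Dolbeault cohomology and its conjugate.
\end{proof}

\begin{remark}
In this example we may further replace $\Omega(Y)$ by the translation-invariant forms. So $\Omega(F\times Y,J_f)$ is weakly equivalent to a finite-dimensional real subalgebra with zero differential. This gives the degeneration of the Fr\"olicher spectral sequence and the Hodge decomposition. The real $(1,1)$-form $i\alpha\wedge\bar\alpha+\omega+\bar\omega+i\sum dz_j\wedge d\bar z_j$ is sent to a K\"ahler form, so its class satisfies the hard Lefschetz theorem.
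\end{remark}

The second map in the preceding proof is not real: conjugation exchanges $\omega$ and $\bar\omega$, but fixes $x_1$ and $x_2$. We correct this by taking the quotient by a holomorphic involution that performs the same exchange.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Let $\epsilon=(\sqrt5-1)/2$, and denote the Galois conjugation of $\ZZ[\epsilon]$ by $a\mapsto a'$, so that $\epsilon'=-\epsilon^{-1}$. In the coordinates $(\zeta_1,\zeta_2)$, take
\[
\Gamma=\{(a+ib,\ a'+ib')\mid a,b\in\ZZ[\epsilon]\},\qquad g=\mathrm{diag}(i\epsilon,i\epsilon').
\]
The lattice $\Gamma$ is free of rank two over $\ZZ[i]$. The map $g$ preserves it and has determinant $1$ and trace $-i$. So Section~3 applies, with $u=i\epsilon$. The involution $s(\zeta_1,\zeta_2)=(\bar\zeta_2,\bar\zeta_1)$ preserves $\Gamma$ and exchanges the holomorphic coordinates $\zeta_1$ and $\bar\zeta_2$. Since $\bar u=-u$, we have $sgs=-g^{-1}$. The form $\eta=i\omega$ satisfies $s^*\eta=\bar\eta$.

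Let $Y=(\CC/\ZZ[i])^{n-4}$, and let $e\in Y$ be a point of order two. On $\CC^*\times\TT\times\CC^*\times Y$, consider the biholomorphisms
\begin{align*}
\gamma(w,x,v,z)&=(u^2w,\ gx,\ v,\ z),\\
\tau(w,x,v,z)&=(w,\ -x,\ u^2v,\ z),\\
\sigma(w,x,v,z)&=(w^{-1},\ sx,\ wv,\ z+e).
\end{align*}
They satisfy
\[
\gamma\tau=\tau\gamma,\qquad\sigma^2=1,\qquad\sigma\tau\sigma=\tau,\qquad\sigma\gamma\sigma=\gamma^{-1}\tau.
\]
Let $W$ be the quotient by $\langle\gamma,\tau\rangle$. It has the unramified double cover $F\times E'\times Y$, where $E'=\CC^*/u^{4\ZZ}$. The involution $\sigma$ acts freely on $W$, and we put $X=W/\langle\sigma\rangle$. If $U\subset E'\times Y$ is a small ball, then $F\times U$ embeds in $X$: the map $\tau$ displaces its projection to $E'$, and $\sigma$ displaces its projection to $Y$. By Lemma~\ref{nijenhuis} and Proposition~\ref{insertion}, $X$ carries a non-integrable structure whose de Rham algebra is weakly equivalent to $\Omega(X)$ as a real algebra. It suffices to compare the complex manifold $X$ with a projective one.

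Put $\beta=dv/v+\alpha/2$ and
\[
R=\Lambda(\alpha,\bar\alpha,\beta,\bar\beta,dz_j,d\bar z_j),\qquad A=R\otimes\CC[\eta,\bar\eta]/(\eta^2,\bar\eta^2).
\]
The inclusion $A\to\Omega(F\times E'\times Y)$ is a weak equivalence, by Proposition~\ref{contraction} and the Dolbeault cohomology of tori. The map $\tau^*$ is the identity on $A$. The map $\sigma^*$ changes the signs of $\alpha$ and $\bar\alpha$, exchanges $\eta$ and $\bar\eta$, and fixes the other generators. Taking invariants under a group of order two is exact. Doing so twice shows that $A^\sigma\to\Omega(X)$ is a weak equivalence of real algebras.

Now let $\sigma$ act on $E\times E\times\PP^1\times\PP^1\times Y$ by
\[
\sigma(w,v,y_1,y_2,z)=(w^{-1},\ wv,\ y_2,\ y_1,\ z+e).
\]
This is a free involution, so the quotient $X'$ is a projective manifold of dimension $n$. Put $A'=R\otimes\CC[x_1,x_2]/(x_1^2,x_2^2)$. As before, $(A')^\sigma\to\Omega(X')$ is a weak equivalence of real algebras.

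Define an isomorphism of algebras $\Psi:A'\to A$ by
\[
x_1\mapsto\eta,\qquad x_2\mapsto\bar\eta,\qquad\alpha\mapsto i\alpha,\qquad\bar\alpha\mapsto i\bar\alpha,
\]
fixing the other generators. It commutes with $\sigma^*$. It also satisfies
\[
\overline{\Psi(a)}=\Psi(\sigma^*\bar a),
\]
since both sides are antilinear and multiplicative in $a$ and agree on the generators. Hence $\Psi$ restricts to an isomorphism of real algebras $(A')^\sigma\cong A^\sigma$.
\end{proof}

\section{Maximally non-integrable structures}

Let $M=SU(2)^{2k}$. In this section $\TT$ denotes a maximal torus of $M$, acting on the right, and $Y=M/\TT=(\PP^1)^{2k}$. On the $j$-th factor, choose a left-invariant vector field $L_j$ spanning a root space, so that the span $\mathcal V$ of $L_1,\dots,L_{2k}$ projects isomorphically onto $T^{0,1}Y$. Choose vectors $Z_0,\dots,Z_{k-1}$ in the complexified Lie algebra of $\TT$ that form a basis together with their conjugates. Almost every vector is Diophantine, so we may assume that $Z_0$ is. We regard the $Z_i$ as left-invariant vector fields.

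Let $R_1,\dots,R_{k-1}$ be right-invariant vector fields on $M$. Put $R_0=0$ and
\[
V_i=Z_i+tR_i\qquad(0\le i<k).
\]
For small real $t$, the fields $L_j$ and $V_i$ span the $(0,1)$-tangent bundle of a $\TT$-invariant almost complex structure $J_t$. Left-invariant and right-invariant fields commute, so
\begin{equation}\label{brackets}
[L_j,L_{j'}]=0,\qquad[V_i,L_j]\in\CC L_j,\qquad[V_i,V_{i'}]=t^2[R_i,R_{i'}].
\end{equation}
In particular, $J_0$ is integrable; it is one of the complex structures of Samelson \cite{Sa}.

We will use the following theorem of Malgrange \cite[Chapter~VI]{Ma}: on a complex manifold $Y$, the sheaf of smooth functions is flat over $\mathcal O_Y$. Thus the sheaves $\mathcal A^{0,a}_Y$ of smooth $(0,a)$-forms are flat, and $\mathcal A_Y^{0,*}\otimes_{\mathcal O_Y}\mathcal H$ is a fine resolution of every coherent sheaf $\mathcal H$.

\begin{proposition}\label{finite}
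For every choice of the $R_i$ and all small $t$, the space $H_{\Dol}(M,J_t)$ is finite-dimensional.
\end{proposition}
\begin{proof}
The field $Z_0=V_0$ has type $(0,1)$. By Corollary~\ref{averaging}, it suffices to consider $A=\Omega(M,J_t)^{\TT}$.

Let $\mathcal E^p=\Lambda^{p,0}/\TT$, a vector bundle on $Y$. By \eqref{brackets}, brackets with sections of $\mathcal V$ preserve $T^{0,1}M$. So for a section $L$ of $\mathcal V$, the operator $\Lie_L$ preserves $(p,0)$-forms. On these forms it equals $\iota_Ld$, so it is linear over functions in $L$. This defines a flat $\TT$-invariant connection along the involutive bundle $\mathcal V$, and hence a holomorphic structure on $\mathcal E^p$.

Let $\lambda_j,\psi_i$ be the $(0,1)$-forms dual to $L_j,V_i$. The $\psi_i$ are $\TT$-invariant; let $S$ be the vector space that they span. Sorting forms by their degree $b$ in the $\psi_i$ gives
\[
A^{p,q}=\bigoplus_{a+b=q}\Omega^{0,a}(Y,\mathcal E^p\otimes\Lambda^bS).
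\]
By \eqref{brackets},
\begin{equation}\label{mubar}
\mub=-t^2\sum_{i<i'}\psi_i\wedge\psi_{i'}\wedge\iota_{[R_i,R_{i'}]^{1,0}}.
\end{equation}
On $(p,0)$-forms, the contraction in this formula is contraction with the right-invariant field $[R_i,R_{i'}]$. It commutes with $\TT$ and with every $\Lie_{L_j}$, so it is a holomorphic bundle map $\mathcal E^p\to\mathcal E^{p-1}$. Thus $\mub$ is induced by a holomorphic differential on $\mathcal E^*\otimes\Lambda^*S$. The cohomology sheaves $\mathcal H^{p,b}$ of this differential are coherent. By flatness, and because global sections are exact on sheaves of $C^\infty$-modules,
\[
H^{p,q}_{\mub}(A)=\bigoplus_{a+b=q}H^0\bigl(Y,\mathcal A_Y^{0,a}\otimes_{\mathcal O_Y}\mathcal H^{p,b}\bigr).
\]

By \eqref{brackets} again, $\psi_i$ vanishes on the bracket of $L_j$ with any of the fields $L_{j'},V_{i'}$. So $\db\psi_i$ has degree two in $S$. It follows that the derivation $\db$ never lowers $b$, and that its component preserving $b$ kills the $\psi_i$. This component is therefore the Dolbeault operator of $\mathcal E^p\otimes\Lambda^bS$. Filtering by $b$, we obtain a finite filtration of the complex $(H_{\mub}^{p,*}(A),\db)$ whose graded pieces have cohomology $H^*(Y,\mathcal H^{p,b})$. Coherent sheaves on the projective manifold $Y$ have finite-dimensional cohomology, and the proposition follows.
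\end{proof}

\begin{proof}[Proof of Theorem~\ref{spheres}]
Fix a small $t\ne0$ once the $R_i$ have been chosen. If $k\ge3$, take $R_1$ and $R_2$ real with nonzero bracket. This bracket is a real vector field without zeros, so its $(1,0)$-part has no zeros. By \eqref{mubar}, $J_t$ is nowhere integrable.

For the second assertion, let $m=\lceil\sqrt{2k}\,\rceil$ and assume $6m\le k-1$, which holds for all large $k$. Place the $2k$ factors of $M$ in distinct cells of an $m\times m$ array. Each nonempty row or column determines a diagonal copy of $\mathfrak{su}(2)$ in the Lie algebra of $M$. Choose the $R_i$ so that they include a basis of each of these copies; this takes at most $6m$ vectors. The brackets between a row and a column span the factor in their common cell. So the fields $[R_i,R_{i'}]$ span every tangent space. By \eqref{mubar}, the map $\mub:\Lambda^{1,0}\to\Lambda^{0,2}$ is injective everywhere. In both cases Proposition~\ref{finite} completes the proof.
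\end{proof}

\section{Local homotopy types}

For a point $x$ of an almost complex $2n$-manifold $(M,J)$, let $\Omega_x$ be the algebra of germs of forms at $x$.

\begin{theorem}\label{local}
The following conditions are equivalent.
\begin{enumerate}[(1)]
\item The structure $J$ is integrable.
\item For every $x$, the algebra $\Omega_x$ is weakly equivalent to the algebra of germs of forms at the origin of $\CC^n$.
\item For every $x$ and every $q>0$, we have $H^{n,q}_{\Dol}(\Omega_x)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Holomorphic charts show that (1) implies (2), and the Dolbeault--Grothendieck lemma shows that (2) implies (3).

Assume (3), and let $V$ be the open set where the Nijenhuis tensor is nonzero. Let $\mathcal K^q$ be the sheaf of $\mub$-closed $(n,q)$-forms on $V$. It is a sheaf of $C^\infty$-modules, because $\mub$ is linear over functions. There are no nonzero $\mub$-exact $(n,q)$-forms, so the stalk of $\mathcal K^q$ at $x$ is $H^{n,q}_{\mub}(\Omega_x)$. For degree reasons, $d=\db$ on $\mathcal K^q$, and $\mathcal K^n$ is the sheaf of all forms of top degree. For a local frame $\varphi_1,\dots,\varphi_n$ of $(1,0)$-forms, the form
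\begin{equation}\label{volume}
\mub(\varphi_1\wedge\dots\wedge\varphi_n)=\sum_j(-1)^{j-1}\mub\varphi_j\wedge\varphi_1\wedge\dots\wedge\widehat{\varphi_j}\wedge\dots\wedge\varphi_n
\end{equation}
has no zeros on $V$. Hence $\mathcal K^0=0$, and (3) says that
\[
0\to\mathcal K^1\xrightarrow{d}\cdots\xrightarrow{d}\mathcal K^n\to0
\]
is exact. A bounded exact complex of fine sheaves remains exact on compactly supported sections. So every compactly supported form of top degree on $V$ is the differential of a compactly supported form, and has integral zero. This is possible only if $V$ is empty.
\end{proof}

\begin{remark}
Formula \eqref{volume} also shows that the pages in Theorem~\ref{main} cannot be lowered. The module $H_{\mub}^{n,0}(M,J)$ consists of the $(n,0)$-forms that vanish on $V$. It is faithful over $H_{\mub}^{0,0}(M,J)=C^\infty(M)$ exactly when $J$ is integrable. So the bigraded algebra $H_{\mub}$ detects integrability, and so does its conjugate. Consequently, for compact manifolds of real dimension at least eight, the multiplicative homotopy type with respect to $(4\text{-}\mathrm{mC})_{r,s}$ detects integrability if and only if $r=0$ or $s=0$.
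\end{remark}

\begin{remark}
Real dimension six is the only one in which the question of the introduction remains open. Our construction needs four directions of type $(0,1)$: the fields $Z_1$ and $Z_2$, which lie in the kernel of the Nijenhuis tensor, and two more on which this tensor is nonzero. We do not know whether a compact non-integrable $6$-manifold can have finite-dimensional Dolbeault cohomology.

Our results concern the integrability of a given structure. They show that the homotopical obstructions carried by its de Rham algebra are incomplete, even on simply connected manifolds and arbitrarily close to a complex structure. They do not settle Sullivan's question whether the rational homotopy type of a closed almost complex manifold can exclude all complex structures on it.
\end{remark}

\end{document}
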